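\documentclass[1p]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{A short proof of the wave existence criterion for a neutral KPP-Fisher equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez and Trofimchuk determined all delays and speeds for which a neutral KPP-Fisher equation has a monotone wavefront. We give a short, self-contained, real-variable proof of their criterion. Sufficiency rests on a factorization of the linearization at the positive equilibrium, and necessity is read off from two Riccati equations. The monotone iterations start from an explicit function at every admissible speed, including the minimal one. We also obtain a short proof of the uniqueness of these wavefronts.
\end{abstract}

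\end{frontmatter}

\section{Revisiting the existence criterion for monotone wavefronts}

In \cite{HT}, E. Hern\'andez and S. Trofimchuk adapted the iteration method of Wu and Zou \cite{wz} to the neutral equation
\begin{equation}\label{KFN}
(\partial_t-\partial_{xx})\big(u(t,x)-bu(t-\tau,x)\big)=u(t,x)\big(1-u(t-\tau,x)\big),
\end{equation}
where $b\in[0,1)$, $\tau\ge0$, and found a necessary and sufficient condition for the existence of its monotone wavefronts. For $b=0$ this criterion has several earlier proofs \cite{FZ,GT,LMS,KO}. For $b>0$, the proof in \cite{HT} is the only one known to us. Our purpose is to give a simpler one.

Set $h=c\tau$. As in \cite{HT}, $u=\phi(x+ct)$ is called a monotone front of (\ref{KFN}) if $\phi$ is monotone, $\phi(-\infty)=0$, $\phi(+\infty)=1$, and $v(t)=\phi(t)-b\phi(t-h)$ is a $C^2$ function satisfying
$$
v''(t)-cv'(t)+\phi(t)(1-\phi(t-h))=0,\quad t\in\R .
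$$
We use the change of unknown from \cite{HT}. Put $a=1/(1-b)$, $(Su)(t)=u(t-h)$ and
$$
B=\sum_{j\ge0}b^jS^j,\qquad L=SB,\qquad P=B/a,\qquad Q=L/a .
$$
The operators $P,Q$ preserve order, and $P1=Q1=1$. When $h\geq 0$, the values of $Pu$ and $Qu$ at $t$ are averages of values of $u$ on $(-\infty,t]$. The function $w=av$ satisfies $\phi=Pw$ and
\begin{equation}\label{PEW}
\mathcal N(w):=w''-cw'+F(w)=0,\qquad w(-\infty)=0,\quad w(+\infty)=1,
\end{equation}
where
\begin{equation}\label{F}
F(w)=Bw\cdot(1-Qw)=Pw\cdot L(1-w).
\end{equation}
Conversely, a nondecreasing solution $w$ of (\ref{PEW}) yields the monotone front $\phi=Pw$. The next lemma shows that every monotone front arises in this way.

\begin{lemma}\label{L1}
If $\phi$ is a monotone front, then $c>0$, $0<w\le1$, $0\le w'\le cw$, and
\begin{equation}\label{int}
w'(t)=\int_0^{+\infty}e^{-cs}F(w)(t+s)\,ds .
\end{equation}
\end{lemma}
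\begin{proof}
Since $F(w)=a\phi(1-S\phi)\ge0$, the function $w'-cw$ is nonincreasing. Hence $w'(\pm\infty)$ exist, and they vanish because $w$ is bounded. Thus $w'-cw$ decreases from $0$ to $-c$. This gives $w'\le cw$ and $c>0$, since $c=0$ would force $w'\equiv0$. Integrating $(e^{-ct}w')'=-e^{-ct}F(w)$, we get (\ref{int}), so that $w'\ge0$ and $w\le1$. Finally, $e^{-ct}w$ is nonincreasing and is positive for large $t$, so $w>0$. \hfill$\square$
\end{proof}

The linearizations of (\ref{PEW}) at $0$ and at $1$ are
$$
\mathcal D_0u=u''-cu'+Bu,\qquad \mathcal Du=u''-cu'-Lu,
$$
with the respective characteristic functions
$$
\chi_0(z)=z^2-cz+\frac1{1-be^{-zh}},\qquad \chi_1(z)=z^2-cz-\frac{e^{-zh}}{1-be^{-zh}} .
$$
Let $\mathfrak D$ be the set of all $(\tau,c)\in\R_+^2$ for which $\chi_0$ has a positive zero and $\chi_1$ has a negative zero. The criterion \cite[Theorem 6]{HT}, with its approximation statement written out, is as follows.

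\begin{thm}\label{main}
Equation (\ref{KFN}) has a monotone front with speed $c$ if and only if $(\tau,c)\in\mathfrak D$. In this case $\mathcal D:C_b^2(\R)\to C_b(\R)$ has an inverse $\mathcal I$, which is the convolution with a negative continuous kernel, and (\ref{PEW}) has an explicit pair of sub- and super-solutions $w_-\le w_+$. The iterates
\begin{equation}\label{it}
w_0=w_+,\qquad w_{n+1}=-\mathcal I[F(w_n)+Lw_n]
\end{equation}
form a decreasing sequence of nondecreasing functions, which converges uniformly on $\R$ to a solution $w$ of (\ref{PEW}). Accordingly, $Pw_n$ converges uniformly to the profile $\phi=Pw$.
\end{thm}

The scheme (\ref{it}), including the choice of $L$ that makes it monotone, is due to \cite{HT}. The simplification lies in the three steps which take most of the work there.

First, the sign of the kernel of $\mathcal I$ is obtained in \cite{HT} by carrying over to singular kernels the Fourier theory of fundamental solutions developed in \cite{TPT}. We factor $\mathcal D$ into two first order operators and sum a geometric series.

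Second, the sub- and super-solutions of \cite{HT} require a simple zero of $\chi_0$, and the corner of the sub-solution requires mollification. The minimal speed is then reached by a limit argument based on the geometry of $\mathfrak D$. Our pair is $C^1$-smooth and serves all of $\mathfrak D$, so none of this is needed. In particular, (\ref{it}) is justified at the minimal speed too. (For $b=0$, a different iteration covering this speed is given in \cite{GT}.)

Third, necessity is proved in \cite{HT} by an asymptotic expansion at $-\infty$, which relies on \cite[Lemma 22]{tat}, and by successive improvement of exponential bounds at $+\infty$. At each end, we simply pass to the limit in the equation for a logarithmic derivative. This Riccati substitution comes from oscillation theory, where its link with positivity of fundamental solutions is also well known, see \cite{BB}.

The proof of Theorem \ref{main} uses no result of the cited papers. In particular, the abstract iteration theorem \cite[Theorem 3]{HT} is neither used nor reproved. As a complement, we recover \cite[Theorem 7]{HT}, which shows that (\ref{it}) produces all monotone fronts up to translation.

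\begin{thm}\label{uniq}
For each $(\tau,c)\in\mathfrak D$, any two monotone fronts of (\ref{KFN}) with speed $c$ are translates of each other.
\end{thm}

The proof in \cite{HT} follows \cite{SoT}: it has to exclude super-exponentially small solutions and to treat the minimal speed separately. We need only the leading term of $w$ at $-\infty$ and the sublinearity of the map in (\ref{it}).

Section 2 contains the whole proof of Theorem \ref{main}, and Section 3 that of Theorem \ref{uniq}.

\section{Proof of Theorem \ref{main}}

\subsection{Sufficiency}

Let $(\tau,c)\in\mathfrak D$, let $-\mu<0$ be a zero of $\chi_1$, and put $\kappa=c+\mu$. Then $(e^{-\mu h}-b)^{-1}=\mu\kappa>0$, so that $be^{\mu h}<1$ and
\begin{equation}\label{mu}
\sum_{j\ge1}b^{j-1}e^{j\mu h}=\mu\kappa .
\end{equation}
We write $\partial=d/dt$. As usual, $W^{k,\infty}$ consists of the functions whose weak derivatives of order at most $k$ belong to $L^\infty=L^\infty(\R)$.

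\begin{lemma}\label{LG}
The operator $-\mathcal D:W^{2,\infty}\to L^\infty$ is bijective. Its inverse is the convolution with a positive continuous function $G$, and $\int_\R G=1/a$.
\end{lemma}
\begin{proof}
Define
$$
(Mu)(t)=\sum_{j\ge1}b^{j-1}\int_0^{jh}e^{\mu(jh-s)}u(t-s)\,ds .
$$
This is the convolution with a function $m\ge0$, and $\int_\R m=\kappa-a/\mu<\kappa$ by (\ref{mu}). Applied to the $j$-th integral, $\mu+\partial$ gives $e^{j\mu h}u(t)-u(t-jh)$. Hence $(\mu+\partial)M=\mu\kappa-L$, again by (\ref{mu}), and therefore
\begin{equation}\label{fac}
-\mathcal D=(\mu+\partial)(\kappa-\partial-M).
\end{equation}
The operators $\mu+\partial:W^{1,\infty}\to L^\infty$ and $\kappa-\partial:W^{2,\infty}\to W^{1,\infty}$ are bijective. Their inverses are the convolutions with $k_1(t)=e^{-\mu t}{\bf 1}_{t>0}$ and $k_2(t)=e^{\kappa t}{\bf 1}_{t<0}$. Moreover,
$$
(\kappa-\partial-M)u=(\kappa-\partial)(u-k*u),\qquad k:=k_2*m\ge0,\qquad \int_\R k=\frac1\kappa\int_\R m<1 .
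$$
So $u\mapsto u-k*u$ is inverted on $W^{2,\infty}$ by a geometric series, and $-\mathcal D$ is inverted by the convolution with
$$
G=(k_1*k_2)*(\delta_0+k+k*k+\cdots).
$$
Since $k_1*k_2$ is positive, bounded, continuous and integrable, so is $G$. The value of its integral follows from $-\mathcal D1=a$. \hfill$\square$
\end{proof}

If $f\in C_b(\R)$, the equation $-\mathcal D(G*f)=f$ shows that $G*f\in C^2_b(\R)$. Thus $\mathcal If=-G*f$, and the map in (\ref{it}) is
\begin{equation}\label{A}
Au:=G*(F(u)+Lu)=aG*\big[1-(1-Pu)(1-Qu)\big].
\end{equation}
By the last expression, $A$ maps the set of measurable functions $u:\R\to[0,1]$ into itself and preserves order on it. As $A$ commutes with translations, it takes nondecreasing functions of this set to nondecreasing ones. Lemma \ref{LG} also gives
\begin{equation}\label{AN}
Au-u=G*\mathcal N(u),\qquad u\in W^{2,\infty}.
\end{equation}

On $[0,+\infty)$ the function $\chi_0$ is strictly convex, with $\chi_0(0)>0$ and $\chi_0(+\infty)=+\infty$. So it has exactly two positive zeros $\lambda\le\lambda'$, counted with multiplicity. Set
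$$
E(t)=e^{\lambda t}\ \mbox{ if }\lambda<\lambda',\qquad E(t)=(1-\lambda t)e^{\lambda t}\ \mbox{ if }\lambda=\lambda'.
$$
In both cases $\mathcal D_0E=0$, and $E$ increases from $0$ to $1$ on $(-\infty,0]$. The two ways of gluing used below, to an exponential and to a constant, are taken from \cite{GT}. For $\lambda<\lambda'$, our $w_+$ is a translate of the super-solution in \cite{HT}.

\begin{lemma}\label{LB}
There are nondecreasing $w_\pm\in W^{2,\infty}$ such that $0<w_-\le w_+<1$, $w_+(-\infty)=0$, and $\mathcal N(w_+)\le0\le\mathcal N(w_-)$, each inequality holding except at one point.
\end{lemma}
\begin{proof}
The function $e^{\mu t}(1-E(t))$ is positive on $(-\infty,0)$ and tends to $0$ at both ends. Let $C$ be its maximum there, attained at $\zeta<0$. The graphs of $E$ and $1-Ce^{-\mu t}$ are tangent at $\zeta$, so
$$
w_+(t)=\begin{cases}E(t),&t\le\zeta,\\ 1-Ce^{-\mu t},&t\ge\zeta,\end{cases}
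$$
is increasing and belongs to $W^{2,\infty}$. Also, $1-w_+\le Ce^{-\mu t}$ on all of $\R$. By (\ref{F}), $F(w_+)$ is bounded above both by $Bw_+$ and by $L(1-w_+)$. Hence
$$
\mathcal N(w_+)\le\mathcal D_0E=0\quad(t<\zeta),\qquad
\mathcal N(w_+)\le-\mathcal D(Ce^{-\mu t})=0\quad(t>\zeta).
$$

Next, fix $\nu\in(\lambda,2\lambda)$, with $\nu<\lambda'$ if $\lambda<\lambda'$, and choose $t_0\le\zeta$ so that $aE^2(t)\le e^{\nu t}$ for $t\le t_0$. For every $K>0$, the function
$$
U(t)=E(t)+\frac{e^{\nu t}}{\chi_0(\nu)}-Ke^{\lambda't}
$$
satisfies $\mathcal D_0U=e^{\nu t}$. Take $K\ge1/|\chi_0(\nu)|$ so large that $U'(t_0)<0$. Then $U\le E$ on $(-\infty,0]$, because either $\chi_0(\nu)<0$ or $\nu>\lambda'$. Since $U'/E'\to1$ at $-\infty$, the derivative $U'$ is positive up to its first zero $\xi<t_0$. Put
$$
w_-(t)=U(\min\{t,\xi\}).
$$
This function is nondecreasing, belongs to $W^{2,\infty}$, and satisfies $0<w_-\le w_+$. For $t>\xi$ we have $\mathcal N(w_-)=F(w_-)\ge0$. For $t<\xi$ we have $0\le PU,QU\le U\le E$, so that
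$$
\mathcal N(w_-)=\mathcal D_0U-aPU\cdot QU\ge e^{\nu t}-aE^2\ge0 .\eqno\square
$$
\end{proof}

By (\ref{AN}) and Lemma \ref{LB}, $w_-\le Aw_-\le Aw_+\le w_+$. Hence the nondecreasing functions $w_n=A^nw_+$ decrease to a nondecreasing function $w$ with $w_-\le w\le w_+$. By dominated convergence, $w=Aw$. Thus $w$ is continuous, then $w\in C_b^2(\R)$, and $\mathcal N(w)=0$. Clearly $w(-\infty)=0$. The limit $\ell=w(+\infty)$ is positive, and $\ell=1-(1-\ell)^2$ by (\ref{A}), so $\ell=1$. Therefore $w$ solves (\ref{PEW}). The convergence is uniform by Dini's theorem on $[-\infty,+\infty]$.

\subsection{Necessity of the condition on $\chi_0(z)$}

Here and in the next subsection we use the familiar fluctuation lemma:

\begin{quote}
If the upper or the lower limit $\ell$ of a function $g\in C^1(\R)$ at one end of $\R$ is finite, then $g(t_n)\to\ell$ and $g'(t_n)\to0$ along some sequence $t_n$ tending to that end.
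\end{quote}
Indeed, if $g$ converges, apply the mean value theorem on unit intervals. Otherwise $\ell$ is approached along points of local maximum or local minimum of $g$.

Let $\phi$ be a monotone front. By Lemma \ref{L1}, $p=w'/w$ takes values in $[0,c]$. Dividing (\ref{PEW}) by $w$, we obtain
$$
p'(t)+p^2(t)-cp(t)+(1-Qw(t))\sum_{j\ge0}b^j\exp\Big(-\int_{t-jh}^tp\Big)=0 .
$$
Let $\ell=\limsup_{t\to-\infty}p(t)\in[0,c]$. As $t\to-\infty$, we have $Qw(t)\to0$, and the lower limit of the $j$-th exponential is at least $e^{-jh\ell}$. Passing to the limit along the sequence $t_n$ and using Fatou's lemma, we get
$$
\chi_0(\ell)=\ell^2-c\ell+\sum_{j\ge0}b^je^{-jh\ell}\le0 .
$$
Since $\chi_0(0)>0$, the function $\chi_0$ has a zero in $(0,\ell]$.

\subsection{Necessity of the condition on $\chi_1(z)$}

If $h=0$, then $\chi_1(z)=z^2-cz-a$ has a negative zero, so let $h>0$. The function $y=1-w$ is non-negative and nonincreasing, and after a translation $y(0)>0$. By (\ref{F}), $F(w)(t)\ge Pw(0)\,y(t-h)$ for $t\ge0$. Keeping only $s\in[0,h/2]$ in (\ref{int}), we find $\delta>0$ such that $-y'(t)\ge\delta y(t-h/2)$ for $t\ge0$. Integration over $[t,t+h/4]$ gives an estimate of the kind used in \cite[Lemma 12]{HT}:
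$$
y(t)\ge\frac{\delta h}4\,y(t-h/4),\qquad t\ge0 .
$$
Hence $y>0$ on $\R$, and $q=-y'/y\ge0$ satisfies $\int_{t-h/4}^tq\le\ln(4/(\delta h))$ for $t\ge0$. So $\ell=\liminf_{t\to+\infty}q(t)$ is finite. Dividing the equation $y''-cy'=Pw\cdot Ly$ by $y$, we obtain
$$
-q'(t)+q^2(t)+cq(t)=Pw(t)\sum_{j\ge1}b^{j-1}\exp\Big(\int_{t-jh}^tq\Big).
$$
Since $Pw(+\infty)=1$, the same passage to the limit as before yields
$$
\ell^2+c\ell\ge\sum_{j\ge1}b^{j-1}e^{jh\ell}.
$$
In particular, $be^{h\ell}<1$. Thus $\chi_1$ is continuous on $[-\ell,0]$, and $\chi_1(-\ell)\ge0>\chi_1(0)$. So $\chi_1$ has a negative zero, and Theorem \ref{main} is proved. \hfill$\square$

\section{Proof of Theorem \ref{uniq}}

\subsection{The leading term of a wavefront at $-\infty$}

We keep the notation of Subsection 2.1 and follow the Laplace transform method of Diekmann and Kaper \cite{DK}, see also \cite{CC}. It uses the Pringsheim-Landau theorem \cite[Chapter II, Theorem 5b]{W}: if the one-sided Laplace transform of a non-negative function has a finite abscissa of convergence, then this abscissa is a singular point of the transform.

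\begin{lemma}\label{LA}
If $w$ is a nondecreasing solution of (\ref{PEW}), then $w/E$ has a finite positive limit at $-\infty$.
\end{lemma}
\begin{proof}
We have $\mathcal D_0w=g$, where $g=aPw\cdot Qw$ satisfies $0<g\le aw^2$. By Lemma \ref{L1} and (\ref{PEW}), $w'$ and $w''$ are $O(w)$. If $w(t+1)\le1/2$, then $F(w)\ge w(t)/2$ on $[t,t+1]$, and (\ref{int}) gives $w'(t)\ge e^{-c}w(t)/2$. So $w$ decays exponentially at $-\infty$.

Write $\hat u(z)=\int_\R e^{-zt}u(t)\,dt$, and let $0<\Re z<\sigma$ be the maximal strip of convergence of $\hat w$. For $x\in(0,\sigma)$, monotonicity gives $w(t)\le x\hat w(x)e^{xt}$. Hence $\hat g$ is holomorphic for $0<\Re z<2\sigma$ and bounded on closed substrips, and
$$
\chi_0(z)\hat w(z)=\hat g(z),\qquad 0<\Re z<\sigma .
$$
Since $\hat g$ is positive at real points, $\sigma\le\lambda$. If $\sigma<\lambda$, then $\hat g/\chi_0$ would continue $\hat w$ holomorphically across $\sigma$, contrary to the Pringsheim-Landau theorem. Thus $\sigma=\lambda$.

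For real $\omega$ we have $\Re\chi_0(\lambda+i\omega)\le-\omega^2$, and $|\chi_0(z)|\ge|z|^2-c|z|-a$ for $\Re z\ge0$. So, for small $\varepsilon\in(0,\lambda)$, the only zero of $\chi_0$ in the strip $|\Re z-\lambda|\le\varepsilon$ is $\lambda$, and $\hat g/\chi_0=O(|z|^{-2})$ at infinity in this strip. Moving the line in the inversion formula from $\Re z=\lambda-\varepsilon$ to $\Re z=\lambda+\varepsilon$, we get
$$
w(t)=-\mathop{\rm Res}_{z=\lambda}\frac{e^{zt}\hat g(z)}{\chi_0(z)}+O(e^{(\lambda+\varepsilon)t}).
$$
As $\hat g(\lambda)>0$, the residue is asymptotic at $-\infty$ to a nonzero multiple of $E(t)$. Since $w>0$, the lemma follows. \hfill$\square$
\end{proof}

\subsection{Proof of the uniqueness}

We finish with the classical argument for sublinear monotone maps, cf. \cite{Kr}. Let $w,\tilde w$ be nondecreasing solutions of (\ref{PEW}). By Lemma \ref{L1} they belong to $W^{2,\infty}$, so they are fixed points of $A$ by (\ref{AN}). Since $E(t+s)/E(t)\to e^{\lambda s}$ as $t\to-\infty$, Lemma \ref{LA} allows us to translate $\tilde w$ so that $\tilde w/w\to1$ at $-\infty$. This ratio also tends to $1$ at $+\infty$.

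If $w\ne\tilde w$, then, after interchanging them if necessary, $\tilde w/w$ attains a maximum $\theta>1$. From $F(u)+Lu=a(Pu+Qu-Pu\cdot Qu)$ and $G>0$ we see that $A(\tilde w/\theta)>(A\tilde w)/\theta$ on $\R$. Therefore
$$
w=Aw\ge A(\tilde w/\theta)>\tilde w/\theta\quad\mbox{on }\R,
$$
which fails at the point of maximum. Hence $w=\tilde w$, and the profiles $Pw$, $P\tilde w$ coincide. \hfill$\square$

\end{document}
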